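\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,color}
\newcommand{\I}{\int_{\mathcal{V}}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bdf}{\boldsymbol{f}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\etal}{\textit{et al.}~}
\newcommand{\hd}[1]{\textsf{\color{blue}#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\sf
\begin{center}
\textbf{\color{blue}Low vorticity moments, frequency slaving and regularity
in the $3D$ Navier-Stokes equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gibbon's closure slaves the scaled $L^{2m}$-norms of the vorticity, $D_m$, to the
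enstrophy $D_1$ through power laws labelled by exponents $\lambda_m$. His analysis of
the $3D$ Navier-Stokes equations leaves regularity open for $2<\lambda_m<2.5$ and
restricts the initial data for $2.5\le\lambda_m\le4$. Here the moments are continued
below $m=1$, with two results. First, a solution that obeys the closure for all integers
$m\ge2$, or for an interval of $m$, is globally regular, whatever the constants
$\lambda_m$ and the initial data. The same is true of power-law slaving to any finite
number of time-dependent variables. Second, with no closure at all, $\ln D_1$ is
controlled by the time integral of $D_1^{\lambda_m(t)/2}$ for any single $m>3/4$. It
follows that the maximum vorticity in the Beale-Kato-Majda criterion can be replaced by
any level below which a fixed fraction of the enstrophy, however small, is carried.
\end{abstract}

\section{\hd{Introduction}}

\subsection{\hd{Historical background}}

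Regularity criteria based on the size of the vorticity $\bom$ have traditionally asked
for control of its most intense part. Beale, Kato and Majda (1984) required
$\|\bom\|_\infty$ to be integrable in time, and Beir\~ao da Veiga (1995) found the
corresponding conditions in $L^p$. These and their velocity counterparts have since been
weakened by logarithms (Montgomery-Smith 2005), by division by scale-invariant norms
(Tran and Yu 2017; Zhang, Wu and Zhou 2019), and by splitting $\bom$ between two critical
spaces (Miller 2020). In the other direction, Constantin (1990) and Lions (1996) showed
that $\|\bom\|_1$ is bounded a priori, while Caffarelli, Kohn and Nirenberg (1982) showed
that singularities can occupy only a very small set. Such criteria now describe actual
singularities: OpenAI (2026) has constructed a blow-up driven by a smooth time-dependent
force, of which Lei and Ren (2026) give an account.

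The idea of this paper is that the \emph{low} moments of $\bom$, which see its moderate
values, also control regularity. We consider
\begin{equation}\label{nse}
\partial_t\bu+\bu\cdot\nabla\bu=\Delta\bu-\nabla p+\bdf(\bx),\qquad
\operatorname{div}\bu=0,
\end{equation}
on the periodic cube $\mathcal V=[0,1]^3$, in units in which the viscosity and the box
length are unity. The force and the initial velocity are smooth, divergence-free and of
mean zero. We put $G=\|\curl\bdf\|_2$, which for a force of fixed shape is a multiple of
the Grashof number. The solution is smooth on a maximal interval $[0,T^*)$, where
\begin{equation}\label{vort}
(\partial_t+\bu\cdot\nabla)\bom=\Delta\bom+\bom\cdot\nabla\bu+\curl\bdf .
\end{equation}

\subsection{\hd{Earlier results on scaled moments and their extension}}

The moments of the vorticity and their scaled versions (Gibbon 2012) are
\begin{equation}
J_m(t)=\I|\bom|^{2m}\,dV\quad(m>0),\qquad D_m=J_m^{1/(4m-3)}\quad(m>3/4).
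\end{equation}
Guided by the simulations of Donzis \etal (2013) and Gibbon \etal (2014), Gibbon (2015)
proposed the closure
\begin{equation}\label{closure}
D_m=c_mD_1^{A_{m,\lambda_m}},\qquad
A_{m,\lambda}=\frac{(m-1)\lambda+1}{4m-3},\qquad 1<m<\infty,
\end{equation}
and studied it with the $\lambda_m$ held constant. For $1\le\lambda_m<2$ there is an
absorbing ball, and at $\lambda_m=2$ a bound that grows exponentially in time. These two
results, from Gibbon \etal (2014), use only the upper bound in (\ref{closure}) at one
value of $m$. They need it at all times, and their H\"older inequality needs $m\ge3/2$.
For $2.5\le\lambda_m\le4$ Gibbon's argument restricts the initial data and handles the
force apart from the other terms. The central region $2<\lambda_m<2.5$ was left open, and
we know of no later treatment of it.

Theorem~\ref{T1} below proves that (\ref{closure}) implies global regularity in every
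region, the central one included, for all initial data. It uses the closure at infinitely
many $m$. Theorem~\ref{T2} assumes no closure and uses one moment only, of any order
$m>3/4$. It contains the regularity of the region $\lambda_m\le2$, the Beale-Kato-Majda
criterion for (\ref{nse}), and the criteria of Beir\~ao da Veiga for $p\ge2$.

\section{\hd{The moments below $m=1$}}

\subsection{\hd{A set of mean frequencies}}

For $m>0$, $m\ne1$, define the frequency $K_m$ and, when $D_1>1$, the exponent
$\lambda_m(t)$ by
\begin{equation}\label{Kdef}
K_m=\left(\frac{J_m}{D_1}\right)^{\frac1{2(m-1)}}=D_1^{\lambda_m(t)/2},
\qquad\mbox{so that}\qquad J_m=D_1^{1+(m-1)\lambda_m(t)} .
\end{equation}
We set $K_m=0$ if $\bom\equiv0$. Under (\ref{closure}),
$\lambda_m(t)=\lambda_m+O(1/\ln D_1)$. The frequency $K_m$ is the power mean of order
$2m-2$ of $|\bom|$ for the probability measure $|\bom|^2dV/D_1$. It is therefore
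non-decreasing in $m$ and at most $\|\bom\|_\infty$. An upper bound on $K_m$ becomes a
weaker hypothesis as $m$ is lowered.

Two standard estimates will be needed (Constantin and Foias 1988). The energy inequality
$\frac{d}{dt}\|\bu\|_2^2+D_1\le G^2$ and Poincar\'e's inequality give
\begin{equation}\label{energy}
\int_{\max(t-1,0)}^{t}D_1\,dt'\le 2G^2+D_1(0)e^{1-t}.
\end{equation}
The enstrophy inequality, with an absolute constant $c_0$, can be written
\begin{equation}\label{cubic}
\dot X\le c_0X^3,\qquad X=1+G+D_1 .
\end{equation}
If $T^*<\infty$ then $D_1$ is unbounded, and (\ref{cubic}) gives Leray's lower bound
$X^{-2}\le2c_0(T^*-t)$. In particular $D_1\to\infty$ as $t\uparrow T^*$.

\subsection{\hd{An inequality between two times, free of derivatives of $\bom$}}

For $0\le s<t<T^*$ put $y(s,t)=\int_s^tX\,dt'$. The argument by which Constantin (1990)
bounded $\|\bom\|_1$ works at every level $h\ge0$ (see Appendix~A) and gives
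\begin{equation}\label{level}
\I(|\bom(t)|-h)_+\,dV\le\I(|\bom(s)|-h)_+\,dV+y(s,t).
\end{equation}
Take $h=0$. If $t\le1$ let $s=0$, and otherwise choose $s\in[t-1,t)$ with
$D_1(s)\le\int_{t-1}^tD_1\,dt'$. Then (\ref{energy}) gives
\begin{equation}\label{L1}
J_{1/2}(t)=\|\bom(t)\|_1\le C\left(1+G^2+D_1(0)e^{-t}\right).
\end{equation}
The other levels can be combined as in real interpolation.

\begin{lemma}\label{Ltwo}
Let $1/2<m<1$ and $\beta=2(1-m)$. Then
\begin{equation}\label{two}
J_m(t)\le J_m(s)+\left(2+\tfrac1{2\beta}\right)D_1(t)^{1-\beta}\,y(s,t)^{\beta}.
\end{equation}
\end{lemma}

\begin{proof}
For $x\ge0$ we have
$x^{2m}=(2-\beta)(1-\beta)\int_0^\infty(x-h)_+h^{-\beta}\,dh$.
Put $x=|\bom(t)|$ and integrate over $\mathcal V$. Using (\ref{level}) for $h<h_0$ and
$(x-h)_+\le x^2/4h$ for $h>h_0$, we obtain
\[
J_m(t)\le J_m(s)+2y\,h_0^{1-\beta}+\tfrac1{2\beta}D_1(t)\,h_0^{-\beta}.
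\]
If $D_1(t)=0$ there is nothing to prove. Otherwise take $h_0=D_1(t)/y$.
\end{proof}

\subsection{\hd{The lowest moments near a singular time}}\label{lowest}

Suppose that $T^*<\infty$ and write $\delta=T^*-t$. The next lemma says that the lowest
moments show no intermittency as the singularity forms.

\begin{lemma}\label{Llow}
If $\bdf\not\equiv0$, there is a number $\sigma\in\{0,1\}$ such that, for each
$0<m<1/8$,
\begin{equation}\label{low}
\ln J_m(t)=2\sigma m\ln\delta+O(1)\qquad\mbox{as }t\uparrow T^*.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_r(\bx)=B_r(\bx)\times(T^*-r^2,T^*)$. We use the $\varepsilon$-regularity theorem
(Caffarelli, Kohn and Nirenberg 1982; Lin 1998; Ladyzhenskaya and Seregin 1999) together
with the interior estimates of Serrin (1962), in the following form. There are
$\varepsilon>0$ and constants $r_0$, $C_k$, depending on $\bdf$, such that for $r\le r_0$
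\begin{equation}\label{ckn}
\int_{Q_r(\bx)}\left(|\bu|^3+|p|^{3/2}\right)\le\varepsilon r^2
\quad\Longrightarrow\quad
|\nabla^k\bu|\le C_kr^{-1-k}\ \mbox{ on }Q_{r/4}(\bx),\quad k\ge0 .
\end{equation}
Let $S_r$ be the set of $\bx$ at which the hypothesis fails. With $p$ of mean zero, the
energy bound makes $|\bu|^3+|p|^{3/2}$ integrable on $\mathcal V\times(0,T^*)$. The
integral in (\ref{ckn}) therefore has mean $O(r^3)$ over $\bx$, and Chebyshev's
inequality gives
\begin{equation}\label{Sr}
|S_r|\le Cr .
\end{equation}
For $\bx\notin S_r$, (\ref{vort}) and (\ref{ckn}) give
$|\partial_t\nabla^k\bom|\le Cr^{-4-k}$ on $Q_{r/4}(\bx)$. The union $\mathcal R$ of all
the corresponding balls $B_{r/4}(\bx)$ is open and of full measure. On $\mathcal R$,
$\bom(t)$ converges to a limit $\bom^*$, locally uniformly with all its spatial
derivatives.

\emph{Case 1: $\bom^*\not\equiv0$.} Fatou's lemma gives $\liminf J_m>0$. By H\"older's
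inequality $J_m\le J_{1/2}^{2m}$, which is bounded by (\ref{L1}). So (\ref{low}) holds
with $\sigma=0$. This case does not need $\bdf\not\equiv0$.

\emph{Case 2: $\bom^*\equiv0$.} By (\ref{vort}), $\partial_t\bom\to\curl\bdf$ on
$\mathcal R$, so $\bom/\delta\to-\curl\bdf$ there. Fatou's lemma gives
\[
\liminf\,\delta^{-2m}J_m\ge\I|\curl\bdf|^{2m}\,dV>0 .
\]
For the upper bound, let $r_j=2^{-j}r_0$ and let $r_n$ be the last of these radii to
exceed $4\sqrt\delta$. If $j\le n$ and $\bx\notin S_{r_j}$, then
$|\bom(\bx,t)|\le C\delta r_j^{-4}$. The cube is covered by the complement of $S_{r_0}$,
the sets $S_{r_{j-1}}\setminus S_{r_j}$ with $1\le j\le n$, and $S_{r_n}$. Using
(\ref{Sr}), and H\"older's inequality on the last set, we find
\[
J_m\le C\delta^{2m}\sum_{j=0}^nr_j^{1-8m}+|S_{r_n}|^{1-2m}J_{1/2}^{2m}
\le C\delta^{2m}+C\delta^{1/2-m}\le C\delta^{2m},
\]
because $m<1/8$. So (\ref{low}) holds with $\sigma=1$.
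\end{proof}

\section{\hd{Navier-Stokes results in the regions labelled by $\lambda_m$}}

\subsection{\hd{The region $\lambda_m\le2$}}\label{lower}

Gibbon (2015) stresses that the absorbing ball is conditional on the orbit never leaving
this region. The bound on $D_1$ in fact holds whenever the orbit is there, whatever its
history.

\begin{proposition}\label{P1}
Let $m>1/2$, $m\ne1$. At every $t<T^*$ at which $D_1>1$,
\begin{equation}\label{ball}
D_1(t)^{1-\lambda_m(t)/2}\le C\left(1+G^2+D_1(0)e^{-t}\right).
\end{equation}
If $T^*<\infty$, then $K_m/D_1\to\infty$ as $t\uparrow T^*$.
\end{proposition}

\begin{proof}
The left side of (\ref{ball}) is $D_1/K_m\le D_1/K_{1/2}=J_{1/2}$, so (\ref{L1})
applies. For the second statement we may assume $m<1$. Dividing (\ref{two}) by
$D_1(t)^{1-\beta}$ gives
\[
\left(D_1(t)/K_m(t)\right)^\beta\le J_m(s)\,D_1(t)^{\beta-1}+C\,y(s,t)^\beta .
\]
Let $t\uparrow T^*$ and then $s\uparrow T^*$. The right side tends to zero because
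$D_1\to\infty$ and $X$ is integrable.
\end{proof}

For large $t$ and $G$, (\ref{ball}) reproduces the radius $G^{4/(2-\lambda_m)}$ of Gibbon
\etal (2014). The second statement shows that $\lambda_m\le2$ along a single sequence of
times tending to $T$ already rules out a first singularity at $T$.

\subsection{\hd{The central region $2<\lambda_m<2.5$ and the regions above it}}

Call a set $\mathcal M\subset(1,\infty)$ a \emph{M\"untz set} if
$\sum_{m\in\mathcal M}1/m=\infty$. The integers $m\ge2$ form one, and so does any
interval, however short. Consider the general slaving relation
\begin{equation}\label{rank}
\ln D_m(t)=\sum_{j=1}^Na_j(m)\,b_j(t),\qquad m\in\mathcal M,
\end{equation}
in which $N$ is finite and the real functions $a_j$, $b_j$ are arbitrary. The closure
(\ref{closure}) with constant $c_m$ and $\lambda_m$ is the case $N=2$. An exponent
$\lambda(t)$ that is common to all $m$ and moves freely among the regions is the case
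$N=3$. Power-law slaving to any finite set $D_1,\dots,D_n$ also has this form.

\begin{theorem}\label{T1}
A finite $T^*$ is impossible under the following hypothesis.
\begin{enumerate}
\item[(a)] The relation (\ref{rank}) holds on a M\"untz set for all $t$ close to $T^*$.
\end{enumerate}
In particular, a solution that obeys (\ref{closure}) with constant exponents is globally
regular, for all values of the $\lambda_m$ and all initial data. If $\bdf\not\equiv0$, a
finite $T^*$ is also impossible when either of the following holds along some sequence
$t_n\uparrow T^*$.
\begin{enumerate}
\item[(b)] For each $0<m<1$ the exponents $\lambda_m(t_n)$ converge, and the limit is a
bounded real-analytic function of $m$.
\item[(c)] For some $m_1>1$ and $\eta>0$, the $\lambda_{m_1}(t_n)$ are bounded and the
functions $z\mapsto J_z(t_n)$ have no zeros in the rectangle $\frac1{10}<\Rea z<m_1$,
$|\operatorname{Im}z|<\eta$.
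\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $T^*<\infty$, and consider only times so close to $T^*$ that $D_1>1$ and
$\delta<1$. The function $J_z(t)=\int_{\bom\ne0}|\bom|^{2z}dV$ is holomorphic for
$\Rea z>0$ and positive for real $z$. Hence $g_t(m)=\ln J_m(t)$ is real-analytic on
$(0,\infty)$.

\emph{(a)} We first show that the $g_t$ span a finite-dimensional space of functions on
$(0,\infty)$. Since $g_t(m)=(4m-3)\ln D_m$, their restrictions to $\mathcal M$ lie in a
finite-dimensional space. So do the restrictions of the time derivatives $\dot g_t$,
which are pointwise limits of difference quotients. Choose times $s_1,\dots,s_q$ such
that the $\dot g_{s_j}$ span all the $\dot g_t$ on $\mathcal M$. For a given $t$ there
are then numbers $\gamma_j$ for which
\[
F(z)=\left(\frac{\dot J_z(t)}{J_z(t)}
-\sum_{j=1}^q\gamma_j\frac{\dot J_z(s_j)}{J_z(s_j)}\right)J_z(t)\prod_{j=1}^qJ_z(s_j)
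\]
vanishes on $\mathcal M$. Here
$\dot J_z=2z\int_{\bom\ne0}|\bom|^{2z-2}\bom\cdot\partial_t\bom\,dV$ for $\Rea z>1/2$.
In that half-plane $F$ is holomorphic, and $F(z)/(z\Lambda^z)$ is bounded for a large
enough constant $\Lambda$, because $\bom$ and $\partial_t\bom$ are bounded at each of the
times involved.

The real zeros of a non-zero bounded holomorphic function in this half-plane satisfy
Blaschke's condition $\sum(m-\frac12)/(1+(m-\frac12)^2)<\infty$, which fails for a
M\"untz set. So $F\equiv0$, as in the usual proof of the M\"untz-Sz\'asz theorem. Thus
every $\dot g_t$ lies in the span of the $\dot g_{s_j}$ on the whole of $(1,\infty)$.
Integration in time shows that the $g_t$ span a finite-dimensional space on $(1,\infty)$.
Linear relations among analytic functions persist, so they span a finite-dimensional
space $\mathcal W$ on $(0,\infty)$.

Let $\mathcal W'$ be spanned by $\mathcal W$ and the function $m\mapsto m$. No non-zero
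member of $\mathcal W'$ vanishes throughout $(0,1/8)$. There are therefore finitely many
points $\mu_i\in(0,1/8)$ and a constant $C$ such that
\[
|g(1)|\le C\max_i|g(\mu_i)|\qquad\mbox{for all }g\in\mathcal W' .
\]
Apply this to $g(m)=g_t(m)-2\sigma m\ln\delta$. By (\ref{low}),
$\ln D_1\le2\sigma\ln\delta+O(1)$, which contradicts $D_1\to\infty$. The only case in
which (\ref{low}) is unavailable is $\bdf\equiv0$, $\bom^*\equiv0$, and this is excluded
in Appendix~B.

\emph{(b)} Put $\zeta_n(m)=g_{t_n}(m)/\ln D_1(t_n)=1+(m-1)\lambda_m(t_n)$. By
(\ref{low}), $\zeta_n(m)=-\alpha_nm+o(1)$ for $0<m<1/8$, where $\alpha_n\ge0$ does not
depend on $m$. The limit $\zeta$ is thus equal to $-\alpha m$ there, with $\alpha\ge0$,
and by analyticity on all of $(0,1)$. But the limiting exponents are bounded, so
$\zeta(m)\to1$ as $m\uparrow1$. This is a contradiction.

\emph{(c)} The $\zeta_n$ now extend holomorphically to the rectangle. They satisfy
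$\zeta_n(1)=1$ and, by H\"older's inequality,
$\Rea\zeta_n(z)\le\zeta_n(\Rea z)\le\zeta_n(m_1)\le C$. By Montel's theorem a subsequence
converges to a holomorphic function $\zeta$ with $\zeta(1)=1$. As in (b),
$\zeta(m)=-\alpha m$ on $(\frac1{10},\frac18)$, and so $\zeta(1)=-\alpha\le0$, again a
contradiction.
\end{proof}

Hypothesis (a), like (\ref{closure}) itself, is an infinite family of identities, and can
be expected to hold exactly only for very special solutions. Hypothesis (b) tolerates
errors of a factor $D_1^{o(1)}$ in the moments, while (c) involves no identity and places
no restriction on the region occupied by $\lambda_{m_1}$. The mechanism in (c) is that of
Yang and Lee (1952), with $J_z$ as the partition function: a singularity must appear as a
phase transition in the order of the moment.

\subsection{\hd{Orbits that obey no closure}}\label{free}

For $m\ge3/2$ the vortex stretching term is at most $CK_mD_1$. This is the estimate of
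Gibbon \etal (2014) in the present notation. No such differential inequality holds for
$m<1$. To see why, fix $1<\lambda<4$ and take the initial velocity
\begin{equation}\label{example}
\bu=A\,\boldsymbol v(\bx)+A^\lambda\ell\,\boldsymbol w(\bx/\ell),\qquad
\ell=A^{-2(\lambda-1)/3},\qquad A\to\infty .
\end{equation}
Here $\boldsymbol v$ and $\boldsymbol w$ are smooth, non-zero and divergence-free,
$\boldsymbol v$ vanishes near the origin, and $\boldsymbol w$ has compact support and
positive enstrophy production. Then $J_m\asymp A^{2m}+A^{2+2(m-1)\lambda}$. Hence
$\lambda_m\to\lambda$ for every $m>1$, whereas $\lambda_m\to1$ for every $m<1$. The
production is of order $A^{2+\lambda}$ and exceeds the dissipation, of order
$A^{2+4(\lambda-1)/3}$. So $\dot D_1/D_1\asymp A^\lambda$, although $K_m\asymp A$ for
$m<1$.

The integrated estimate nevertheless survives. Write $\hat K_m=\min(K_m,D_1^2)$.

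\begin{theorem}\label{T2}
Let $m>3/4$, $m\ne1$. There is a constant $C_m\ge1$, depending only on $m$, such that for
$0\le s<t<T^*$ with $t-s\le1$,
\begin{equation}\label{main}
\ln X(t)\le C_m\left(1+\ln X(s)+\int_s^t\hat K_m\,dt'\right).
\end{equation}
\end{theorem}

\begin{proof}
Since $K_m$ increases with $m$, we may assume $3/4<m<1$. Then $\beta=2(1-m)$ lies in
$(0,\frac12)$. All constants below depend only on $m$. Define
\[
H=J_m+X^{1-2\beta}+1+G,\qquad k=(X/H)^{1/\beta},
\]
so that $X=Hk^\beta$ and $X^{1-2\beta}\le H\le3X$. If $D_1\le1+G$ then
$k\le2^{1/\beta}$. Otherwise $X\le2D_1$, which gives both $k\le2^{1/\beta}K_m$ and
$k\le X^2\le4D_1^2$. In all cases
\begin{equation}\label{kK}
k\le2^{1/\beta}(1+\hat K_m).
\end{equation}

\emph{Step 1: $H$ obeys the inequality of Lemma~\ref{Ltwo}.} Let $a<b$. By
(\ref{cubic}), $1/X(a)-1/X(b)\le c_0\,y(a,b)$. Hence $X(a)/X(b)\ge1/(1+w)$, where
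$w=c_0X(b)y(a,b)$, and so
\[
1-\left(X(a)/X(b)\right)^{1-2\beta}\le\frac w{1+w}\le w^\beta .
\]
Multiplying by $X(b)^{1-2\beta}$ and adding (\ref{two}), we obtain
\begin{equation}\label{Htwo}
H(b)\le H(a)+C\,X(b)^{1-\beta}\,y(a,b)^\beta .
\end{equation}

\emph{Step 2: $H$ grows little if the later time is well chosen.} Put $l=b-a$, and
suppose that a number $\kappa$ satisfies
\begin{equation}\label{good}
\int_a^bk\,dt'\le\kappa,\qquad l\,k(b)\le3\kappa .
\end{equation}
Write $y=y(a,t')$ for $a\le t'\le b$. Multiplying (\ref{Htwo}), taken at time $t'$, by
$k^\beta$ gives $X\le H(a)k^\beta+CX^{1-\beta}(ky)^\beta$. By Young's inequality,
\begin{equation}\label{ode}
\dot y=X\le2H(a)k^\beta+Cky .
\end{equation}
H\"older's inequality gives $\int_a^bk^\beta dt'\le\kappa^\beta l^{1-\beta}$. Gr\"onwall's
inequality, followed by (\ref{ode}) at time $b$, then yields
\[
y(a,b)\le2H(a)e^{C\kappa}\kappa^\beta l^{1-\beta},\qquad
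X(b)\le CH(a)e^{C\kappa}\kappa^\beta l^{-\beta}.
\]
When these are inserted in (\ref{Htwo}) the powers of $l$ cancel, leaving
$H(b)\le H(a)(1+C\kappa^\beta e^{C\kappa})$. With $\epsilon=(1-2\beta)/6$, it follows
that
\begin{equation}\label{step}
\ln H(b)-\ln H(a)\le C(\kappa^\beta+\kappa)\le\epsilon+C\kappa .
\end{equation}

\emph{Step 3: a chain of such times.} Let $t_0=s$. Given $t_j$, put $d_j=t-t_j$ and let
$t_{j+1}$ minimize $k$ on $[t-d_j/2,\,t-d_j/4]$. Then $d_j\le2^{-j}$. The interval just
used has length $d_j/4$ and lies in $[t_j,t_{j+2}]$, while $t_{j+1}-t_j\le3d_j/4$. So
(\ref{good}) holds for $(a,b)=(t_j,t_{j+1})$ with $\kappa=\int_{t_j}^{t_{j+2}}k\,dt'$.
Each time lies in at most two of the intervals $[t_j,t_{j+2})$, so summing (\ref{step})
gives
\begin{equation}\label{chain}
\ln H(t_n)\le\ln H(s)+n\epsilon+C\int_s^tk\,dt' .
\end{equation}

\emph{Step 4: viscosity ends the chain.} Take $n=\lceil2\log_2X(t)\rceil$, so that
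$n\le1+3\ln X(t)$ and $d_n\le X(t)^{-2}$. By (\ref{cubic}),
\[
X(t_n)^{-2}\le X(t)^{-2}+2c_0d_n\le(1+2c_0)X(t)^{-2}.
\]
Therefore $\ln H(t_n)\ge(1-2\beta)\ln X(t_n)\ge6\epsilon\ln X(t)-C$. Comparison with
(\ref{chain}) gives
\[
3\epsilon\ln X(t)\le C+\ln X(s)+C\int_s^tk\,dt',
\]
and (\ref{main}) follows from (\ref{kK}).
\end{proof}

\begin{corollary}\label{Cor}
Suppose that $T^*<\infty$. Then for every $m>3/4$, $m\ne1$,
\begin{equation}\label{div}
\liminf_{t\uparrow T^*}\frac{1}{|\ln(T^*-t)|}\int_0^t\hat K_m\,dt'\ge\frac1{2C_m},
\qquad
\int_0^{T^*}\frac{\hat K_m}{\ln(e+D_1)}\,dt=\infty .
\end{equation}
Moreover, if positive measurable functions $h(t)$ and $\theta(t)$ satisfy
\begin{equation}\label{frac}
\int_{|\bom|\le h(t)}|\bom|^2\,dV\ge\theta(t)\I|\bom|^2\,dV,
\end{equation}
then $\int_0^{T^*}\theta^{-\gamma}h\,dt=\infty$ for every $\gamma>2$.
\end{corollary}

\begin{proof}
Fix $s$ within unit distance of $T^*$. The first statement follows from (\ref{main}) and
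Leray's lower bound. For the second, let $Y(t)$ be the right side of (\ref{main}). Then
$\ln(e+D_1)\le2Y$, so $\dot Y\le2C_mY\hat K_m/\ln(e+D_1)$. If the integral were finite,
$Y$ and hence $D_1$ would be bounded. Finally, choose $m\in(3/4,1)$ with
$\beta=1/\gamma$. By (\ref{frac}), $J_m\ge h^{-\beta}\theta D_1$, that is,
$K_m\le\theta^{-\gamma}h$.
\end{proof}

For example, if one per cent of the enstrophy is always carried by vorticity below a
time-integrable level, there is no singularity. Nothing is assumed about the rest. The
Beale-Kato-Majda criterion is the case $\theta=1$, and the splitting of Miller (2020)
requires a critical norm of the intense part. For $m<1<n$ we also have
\[
\hat K_m\le(D_1^2)^{\frac1{4n-3}}K_n^{\frac{4n-4}{4n-3}}=D_n^2,
\]
so (\ref{div}) contains the criteria $\int D_n^2\,dt<\infty$ of Beir\~ao da Veiga (1995)
for $n\ge1$.

In terms of the exponents, (\ref{energy}) and (\ref{div}) give global regularity if, for
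one $m>3/4$,
\begin{equation}\label{loglog}
\lambda_m(t)\le2+\frac{2\ln\ln D_1}{\ln D_1}\qquad\mbox{whenever $D_1$ is large.}
\end{equation}
By (\ref{example}), when $m<1$ this condition admits fields for which every exponent of
order greater than one lies in the central region. If $K_m\le CD_1$ at all times, as on
the curve $\lambda_m=2$, choose $s$ in (\ref{main}) as in the proof of (\ref{L1}). This
gives $\limsup_{t\to\infty}D_1\le\exp[C(1+G^2)]$, so that this curve too has an absorbing
ball.

\subsection{\hd{How far $m$ can be lowered}}

The proofs in \S\ref{lower} and \S\ref{free} apply unchanged to smooth time-dependent
forces, with $G=\sup_t\|\curl\bdf\|_2$. They can therefore be tested against the
singularity of OpenAI (2026). In the form given by Lei and Ren (2026, Part~II,
Theorem~1.1), this is a compactly supported solution, with a smooth compactly supported
force, whose velocity becomes unbounded in finite time. On a fixed open set it is a pure
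swirl that converges smoothly to a non-zero multiple of
$r^{-1-\delta_0}\boldsymbol e_\theta$, with $\delta_0>0$. It can be rescaled into
$\mathcal V$, the gradient part of the force being absorbed in the pressure.

The limiting swirl has non-zero vorticity, so each $J_m$ is bounded below near $T^*$, and
\begin{equation}\label{sharp}
K_m\le C\,D_1^{1/(2-2m)},\qquad0<m<1 .
\end{equation}
In particular $K_{1/2}\le CD_1$ is integrable. In this class of forces, Theorem~\ref{T2}
and the second part of Proposition~\ref{P1} therefore fail at $m=1/2$, and the range of
$m$ in the latter is optimal. The bound (\ref{sharp}) holds at any singularity with
$\bom^*\not\equiv0$. If $D_1$ grows there at Leray's rate $(T^*-t)^{-1/2}$, then $K_m$ is
integrable for all $m<3/4$. The number $3/4$ in Theorem~\ref{T2} thus cannot be lowered
without excluding every such singularity.

\section{\hd{Conclusion}}

Subject to the closure (\ref{closure}), with constant exponents or with one common
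exponent $\lambda(t)$, the $3D$ Navier-Stokes equations are regular throughout the
$D_1$--$D_m$ plane. Both the exception for $2<\lambda_m<2.5$ and the restriction on the
data for $2.5\le\lambda_m\le4$ are removed. The reason is that slaving of the high moments
extends analytically to the lowest ones, which cannot grow at a singularity. Without a
closure, a singularity must push all but a vanishing fraction of the enstrophy above any
time-integrable level, along some sequence of times.

Two questions are not settled here.
\begin{enumerate}
\item Theorem~\ref{T1}(a) needs the closure as an identity at infinitely many $m$. We have
not shown that the closure at a single $m>1$, or the inequality
$D_m\le CD_1^{A_{m,\lambda}}$, implies regularity for a fixed $2<\lambda<2.5$. For
inequalities of this kind our results stop at (\ref{loglog}).
\item Theorem~\ref{T2} is neither proved nor disproved for $1/2<m\le3/4$.
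\end{enumerate}
The simulations that suggested (\ref{closure}) recorded moments with $m\ge1$. Since
$K_m$ is smaller for $3/4<m<1$ and still controls the enstrophy, this range would be worth
recording as well.

\appendix
\section{\hd{The level-set inequality (\ref{level})}}

Let $\Phi$ be a mollification of $\xi\mapsto(|\xi|-h)_+$ on $\mathbb R^3$. It is smooth
and convex, with $|\nabla\Phi|\le1$. Multiply (\ref{vort}) by $\nabla\Phi(\bom)$ and
integrate. The transport term vanishes, and the viscous term equals
$-\sum_j\I\nabla^2\Phi(\partial_j\bom,\partial_j\bom)\,dV\le0$. Since
$\|\nabla\bu\|_2=\|\bom\|_2$,
\[
\frac d{dt}\I\Phi(\bom)\,dV\le\I\left(|\bom||\nabla\bu|+|\curl\bdf|\right)dV
\le D_1+G\le X .
\]
Integrating from $s$ to $t$ and removing the mollification gives (\ref{level}).

\section{\hd{The unforced case of Theorem \ref{T1}(a)}}

Let $\bdf\equiv0$ and $\bom^*\equiv0$, in the notation of \S\ref{lowest}. For
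$\bx\notin S_r$ and all $k,n\ge0$,
\[
|\nabla^k\bom|\le C_{k,n}\,r^{-2-k}(\delta/r^2)^n\qquad\mbox{on }Q_{r/4}(\bx).
\]
For $n=0$ this is (\ref{ckn}). The step from $n$ to $n+1$ follows by differentiating
(\ref{vort}), which is linear in $\bom$, and integrating back from $T^*$. Take
$r=\delta^{1/4}$ and $n$ large, depending on $m$. By (\ref{L1}) and (\ref{Sr}),
\begin{equation}\label{flat}
J_m\le C\delta^{m(n-1)}+C\delta^{(1-2m)/4}\le C\delta^{1/8},\qquad0<m\le1/4,
\end{equation}
where $C$ depends on $m$.

The unforced solution is real-analytic in $\bx$ for $t>0$ (Foias and Temam 1989), so
$\bom\ne0$ almost everywhere. Every member of $\mathcal W$ therefore extends continuously
to $m=0$, with value zero. Since $\int_0^{T^*}D_2\,dt<\infty$ (Foias, Guillop\'e and
Temam 1981; Gibbon 2012), there are times tending to $T^*$ at which $D_2\le1/\delta$, that
is, $g_t(2)\le5|\ln\delta|$. The function $g_t$ is convex, with $g_t(0)=0$ and
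$g_t(1)\ge0$, and so $|g_t|\le g_t(2)$ on $[0,1]$.

At these times $g_t/|\ln\delta|$ is bounded in the finite-dimensional space $\mathcal W$,
so a subsequence converges uniformly on $[0,1]$. The limit is continuous and vanishes at
$0$. By (\ref{flat}) it is at most $-1/8$ on $(0,1/4]$, which is a contradiction.

\section*{\hd{References}}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Beale, J.~T., Kato, T. and Majda, A. (1984) \textit{Commun. Math. Phys.} \textbf{94}, 61.

Beir\~ao da Veiga, H. (1995) \textit{Chin. Ann. Math. Ser. B} \textbf{16}, 407.

Caffarelli, L., Kohn, R. and Nirenberg, L. (1982) \textit{Comm. Pure Appl. Math.}
\textbf{35}, 771.

Constantin, P. (1990) \textit{Commun. Math. Phys.} \textbf{129}, 241.

Constantin, P. and Foias, C. (1988) \textit{Navier-Stokes Equations}, University of
Chicago Press.

Donzis, D., Gibbon, J.~D., Gupta, A., Kerr, R.~M., Pandit, R. and Vincenzi, D. (2013)
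Vorticity moments in four numerical simulations of the 3D Navier-Stokes equations,
arXiv:1302.1768.

Foias, C., Guillop\'e, C. and Temam, R. (1981) \textit{Comm. Partial Diff. Eq.}
\textbf{6}, 329.

Foias, C. and Temam, R. (1989) \textit{J. Funct. Anal.} \textbf{87}, 359.

Gibbon, J.~D. (2012) \textit{Commun. Math. Sci.} \textbf{10}, 131.

Gibbon, J.~D. (2015) High-low frequency slaving and regularity issues in the 3D
Navier-Stokes equations, arXiv:1506.03060.

Gibbon, J.~D., Donzis, D., Gupta, A., Kerr, R.~M., Pandit, R. and Vincenzi, D. (2014)
Regimes of nonlinear depletion and regularity in the 3D Navier-Stokes equations,
arXiv:1402.1080.

Ladyzhenskaya, O.~A. and Seregin, G.~A. (1999) \textit{J. Math. Fluid Mech.} \textbf{1},
356.

Lei, Z. and Ren, X. (2026) Finite-time blowup for Navier-Stokes with smooth forcing,
Part~I, arXiv:2609.35406; Part~II, arXiv:2611.06869. See also arXiv:2611.41379.

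Lin, F.-H. (1998) \textit{Comm. Pure Appl. Math.} \textbf{51}, 241.

Lions, P.-L. (1996) \textit{Mathematical Topics in Fluid Mechanics}, vol.~1, Oxford
University Press.

Miller, E. (2020) Navier-Stokes regularity criteria in sum spaces, arXiv:2007.02023.

Montgomery-Smith, S. (2005) \textit{Appl. Math.} \textbf{50}, 451.

OpenAI (2026) Finite time blowup for Navier-Stokes, preprint.

Serrin, J. (1962) \textit{Arch. Rational Mech. Anal.} \textbf{9}, 187.

Tran, C.~V. and Yu, X. (2017) \textit{J. Math. Phys.} \textbf{58}, 011501.

Yang, C.~N. and Lee, T.~D. (1952) \textit{Phys. Rev.} \textbf{87}, 404.

Zhang, Z., Wu, C. and Zhou, Y. (2019) \textit{Czechoslovak Math. J.} \textbf{69}, 1165.
\par}

\end{document}
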